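# Greedy Traces: Short Correctness Proofs for Acceleration Driven Clause Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Acceleration Driven Clause Learning* (ADCL) is a calculus by Frohn and Giesl for (dis)proving satisfiability of linear *Constrained Horn Clauses* (CHCs). Its main property is soundness. It is also refutationally complete, and it does not always terminate. We derive these results from one notion, the *greedy trace*, each clause of which gets as close as possible to a fixed target. A short argument shows that a derivation of $\mathsf{sat}$ visits every reachable configuration. This yields soundness, an explicit model, and a problem with five clauses on which ADCL diverges under every strategy. Refutational completeness follows by making greedy steps.

## 1 Introduction

Many verification problems reduce to the satisfiability of CHCs. For linear CHCs, this is a reachability question, and *acceleration* helps to answer it by replacing a loop with its transitive closure. ADCL [4] combines acceleration with a depth-first search for a resolution refutation. It learns accelerated clauses on the way, and it blocks branches that are exhausted or that are subsumed by a single clause.

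Soundness is the central theorem about ADCL [4, Thm. 12]. The difficult part is the answer $\mathsf{sat}$, because a branch may be abandoned before the clauses that would continue it have been learned.

**Example 1.** Consider the following clauses over the integers:

$$\varphi_0:\ \top \Rightarrow \mathsf F(0) \qquad \varphi_1:\ \top \Rightarrow \mathsf F(1) \qquad \varphi_{\mathsf r}:\ \mathsf F(X) \Rightarrow \mathsf F(X+1) \qquad \varphi_{\mathsf q}:\ \mathsf F(5) \Rightarrow \bot$$

ADCL may start with $[\varphi_0,\varphi_{\mathsf r}]$, discard this sequence because $\varphi_1$ subsumes it, and then block $\varphi_0$ for lack of other continuations. Later, starting from $\varphi_1$, it learns the transitive closure $\varphi_{\mathsf r}^+$ of $\varphi_{\mathsf r}$. Now $[\varphi_0,\varphi_{\mathsf r}^+,\varphi_{\mathsf q}]$ is a refutation that cannot be shortened or generalized, and yet it has already been cut off.

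The branch that survives is easy to recognize, though. After $\varphi_1$, five original steps lead to $\bot$, whereas six are needed after $\varphi_0$.

In this paper, we turn this observation into a proof. We call a trace *greedy* if each of its clauses minimizes the number of original steps that remain to a given target, and is as general as possible. Subsumption never removes a greedy trace. So the first greedy trace that ADCL declares exhausted must have arrived at the target.

With the target $\bot$, this is soundness. With other targets, it gives a short proof of non-termination [4, Thm. 18], now for arbitrary strategies. Greedy traces also prove refutational completeness [4, Thm. 15]. We use no lemma of [4] without proof. One side condition of the calculus needs a small correction, which is explained in Remark 4.

Sect. 2 fixes notation. Sect. 3 recalls ADCL and proves its properties, and Sect. 4 compares our proofs with earlier work. Two standard auxiliary lemmas are proved in the appendix.

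## 2 Preliminaries

We work in the setting of [4], over a complete background theory with a fixed carrier of ground terms. Sequences are concatenated with "$::$", and $[\,]$ is the empty sequence.

**Constrained Horn Clauses.** A (linear) CHC $\varphi$ is a universally quantified implication $\eta \land \psi \Rightarrow \eta'$. Here $\eta$ is $\top$ or an atom $\mathsf F(\vec X)$, and $\eta'$ is $\bot$ or an atom $\mathsf G(\vec Y)$. The predicates are uninterpreted, and all variables in $\vec X,\vec Y$ are distinct. (In examples, terms as arguments abbreviate equations.) The *condition* $\mathsf{cond}(\varphi)=\psi$ is a quantifier-free theory formula in negation normal form.

The clause is a *rule* if $\eta$ and $\eta'$ are both atoms, a *fact* if only $\eta'$ is, a *query* if only $\eta$ is, and a *conditional empty clause* if neither is. A rule with $\mathsf F=\mathsf G$ is *recursive*. A *refutation* is a conditional empty clause with a satisfiable condition. A *CHC problem* is a finite set of CHCs.

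Let $\eta\land\psi\Rightarrow \mathsf F(\vec X)$ and $\mathsf F(\vec Y)\land\psi'\Rightarrow\eta'$ have disjoint variables. Their *resolvent* is $\eta\land\psi\land\psi'\Rightarrow\eta'$, with $\vec X$ and $\vec Y$ identified. For clauses that do not match in this way, it is $\bot\Rightarrow\bot$. For a non-empty sequence $\tau$, we obtain $\mathsf{res}(\tau)$ by resolving from left to right, and terminology for clauses applies to $\tau$ via $\mathsf{res}(\tau)$.

Each model of $\mathsf{cond}(\varphi)$ yields a *syntactic implicant* of $\varphi$: replace the condition by the conjunction of those of its literals that hold in the model. The finite set $\mathsf{sip}(\Phi)$ consists of the syntactic implicants of the clauses in $\Phi$. If a condition is a satisfiable conjunction of literals, then the clause is its own only syntactic implicant.

**Clauses as Relations.** A *configuration* is $\top$, $\bot$, or a ground atom. The ground instances of $\varphi=(\eta\land\psi\Rightarrow\eta')$ form a relation on configurations:

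$$\to_\varphi\ :=\ \{(\eta\sigma,\eta'\sigma)\mid \sigma\models\psi\}.$$

No step starts in $\bot$ or ends in $\top$. For a sequence $\tau$, let $\to_\tau$ be the composition of the relations of its elements, so $\to_{[\,]}$ is the identity. For a problem $\Phi$, let $\to_\Phi$ be their union. A configuration $c$ is *reachable* if $\top\to_\Phi^* c$.

**Lemma 2 (Relational View).**

(a) *If $\tau\neq[\,]$, then $\to_{\mathsf{res}(\tau)}$ equals $\to_\tau$. So $\mathsf{cond}(\tau)$ is satisfiable iff $\to_\tau$ is non-empty, and $\tau$ is a refutation iff $\top\to_\tau\bot$.*

(b) *The relations $\to_{\mathsf{sip}(\Phi)}$ and $\to_\Phi$ are equal.*

(c) *$\Phi$ is satisfiable iff $\bot$ is not reachable. In that case, the reachable atoms form its least model.*

**Acceleration and Redundancy.** An *acceleration technique* $\mathsf{accel}$ maps each recursive clause $\varphi$ with a conjunctive condition to another such clause, possibly over a richer theory, whose relation is $\to_\varphi^+$. In particular, $\mathsf{accel}(\varphi)$ is *transitive*, i.e., its relation is.

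We write $\tau\sqsubseteq\pi$ if ${\to_\tau}\subseteq{\to_\pi}$, and $\tau\sqsubset\pi$ if this inclusion is strict. For a set $P$ of clauses, $\tau\sqsubseteq P$ means that $\tau\sqsubseteq\pi$ for some $\pi\in P$, and likewise for $\sqsubset$. As in [4], acceleration, satisfiability of conditions, and these inclusions are provided by oracles.

## 3 Acceleration Driven Clause Learning

We recall the calculus in Sect. 3.1, introduce greedy traces in Sect. 3.2, and prove the theorems in Sect. 3.3. Throughout, $\Phi$ is the input problem.

### 3.1 The ADCL Calculus

A *state* $(\Pi,[\varphi_1,\dots,\varphi_k],[B_0,\dots,B_k])$ consists of a problem $\Pi\supseteq\Phi$, a *trace* of clauses from $\mathsf{sip}(\Pi)$, and sets $B_j\subseteq\mathsf{sip}(\Pi)$ of *blocking clauses*. A clause $\varphi$ is *blocked* if $\varphi\sqsubseteq B_k$. It is *active* if it is not blocked and $\mathsf{cond}([\varphi_1,\dots,\varphi_k,\varphi])$ is satisfiable. We call a non-empty sequence $\beta$ *covered* if

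$$\beta\sqsubset\mathsf{sip}(\Pi),\qquad\text{or}\qquad \beta\sqsubseteq\mathsf{sip}(\Pi)\ \text{ and }\ |\beta|>1.$$

For $k\ge1$, the function $\mathsf{bt}$ removes $\varphi_k$ and $B_k$ from the state and adds $\varphi_k$ to $B_{k-1}$.

**Definition 3 (ADCL [4, Def. 10]).** The relation $\leadsto$ is given by the following rules.

- **Init:** $\Phi\leadsto(\Phi,[\,],[\varnothing])$.
- **Step:** $(\Pi,\tau,\vec B)\leadsto(\Pi,\tau::\varphi,\vec B::\varnothing)$ if $\varphi\in\mathsf{sip}(\Pi)$ is active.
- **Accelerate:** $(\Pi,\tau::\lambda,\vec B::\vec B')\leadsto(\Pi\cup\{\varphi\},\tau::\varphi,\vec B::\{\varphi\})$ if $\lambda$ is recursive, $|\lambda|=|\vec B'|$, and $\varphi=\mathsf{accel}(\lambda)$.
- **Covered:** $s\leadsto\mathsf{bt}(s)$ if the trace of $s$ has a covered suffix.
- **Backtrack:** $s\leadsto\mathsf{bt}(s)$ if the trace of $s$ is neither empty nor a refutation, and no rule or query of $\mathsf{sip}(\Pi)$ is active.
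- **Refute:** $s\leadsto\mathsf{unsat}$ if the trace of $s$ is a refutation.
- **Prove:** $s\leadsto\mathsf{sat}$ if the trace of $s$ is empty and no fact or conditional empty clause of $\mathsf{sip}(\Pi)$ is active.

*Remark 4.* In [4], Backtrack requires that the last clause is not a query, where we require that the trace is not a refutation. Read literally, the former condition fails in two degenerate cases. From $\{\top\Rightarrow\bot\}$, one derives $\mathsf{sat}$ by Init, Step, Backtrack, Prove. For $\{\mathsf F(X)\Rightarrow\bot\}$, no rule applies after Init and Step. The reformulation in [5] avoids both cases as well.

The change loses nothing. Unless $\Phi$ itself contains a refutation, $\mathsf{sip}(\Pi)$ has no conditional empty clauses. Then every derivation in the sense of [4] is one in our sense, so Thm. 9 applies to it. The derivation in Thm. 13 does not use Backtrack, and the two conditions agree on the problem in Thm. 15.

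Along a derivation, $\Pi$ only grows, and the relation of the trace is never empty. Apart from this, we only need to know where blocking clauses come from.

**Lemma 5 (Blocking Clauses).** *Let a state of a derivation have the trace $\tau$, and let $\pi$ belong to its last set of blocking clauses. Then $\pi$ is transitive and the last clause of $\tau$, or Covered or Backtrack was applied to an earlier state with the trace $\tau::\pi$.*

*Proof.* A set $B_j$ is created as $\varnothing$, or by Accelerate as $\{\varphi_j\}$. As long as it exists, the first $j$ clauses of the trace do not change, and only $\mathsf{bt}$ adds elements to it. ∎

### 3.2 Greedy Traces

Fix a reachable configuration $t$, the *target*. The *distance* of a sequence $\tau$ is

$$d(\tau):=\min\{n\in\mathbb N\mid \top\to_\tau c\to_\Phi^n t\text{ for some }c\},\qquad \min\varnothing:=\infty.$$

It counts steps with the input problem, so learning does not change it. We have $d([\,])<\infty$, and $d(\tau)=0$ iff $\top\to_\tau t$. Moreover, the definition and Lemma 2(b) give:

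- **(D1)** If ${\to_\tau}\subseteq{\to_{\tau'}}$, then $d(\tau')\le d(\tau)$.
- **(D2)** If $0<d(\tau)<\infty$, then $d(\tau::\varphi)<d(\tau)$ for some $\varphi\in\mathsf{sip}(\Phi)$.

**Definition 6 (Greedy).** Let $\Pi\supseteq\Phi$. A clause $\varphi\in\mathsf{sip}(\Pi)$ is *greedy after $\tau$* (w.r.t. $\Pi$) if

- **(G1)** $d(\tau::\varphi)<d(\tau)$,
- **(G2)** $d(\tau::\varphi)\le d(\tau::\pi)$ for all $\pi\in\mathsf{sip}(\Pi)$, and
- **(G3)** $\varphi\not\sqsubset\mathsf{sip}(\Pi)$.

A sequence $[\varphi_1,\dots,\varphi_m]$ is *greedy after $\tau$* if each $\varphi_i$ is greedy after $\tau::[\varphi_1,\dots,\varphi_{i-1}]$. A state is *greedy* if its trace is greedy after $[\,]$ w.r.t. its own problem $\Pi$.

Let $\varphi$ be greedy after $\tau$. By (G1), $\tau::\varphi$ leads from $\top$ to some configuration, so its condition is satisfiable. Hence $\varphi$ is a fact or a conditional empty clause if $\tau=[\,]$, and a rule or a query otherwise.

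**Lemma 7 (Greedy Choices).**

(a) *If $0<d(\tau)<\infty$, then some clause is greedy after $\tau$.*

(b) *If $\varphi$ is greedy after $\tau$ and $\tau$ ends with a transitive clause $\pi$, then $\varphi\not\sqsubseteq\pi$.*

(c) *If $\beta$ is greedy after $\tau$, then no suffix of $\beta$ is covered.*

*Proof.* (a) Among the finitely many $\varphi\in\mathsf{sip}(\Pi)$ that minimize $d(\tau::\varphi)$, take one with an inclusion-maximal relation. Then (G2) holds by choice, (G1) by (D2), and (G3) by (D1).

(b) Otherwise ${\to_{\tau::\varphi}}\subseteq{\to_{\tau::\pi}}\subseteq{\to_\tau}$. By (D1), this contradicts (G1).

(c) Each suffix is greedy after the sequence that precedes it, so it suffices to treat $\beta=[\varphi_1,\dots,\varphi_m]$ itself. For $m=1$, the claim is (G3). If $m>1$ and $\beta\sqsubseteq\pi\in\mathsf{sip}(\Pi)$, then (D1) and (G1) give $d(\tau::\pi)\le d(\tau::\beta)<d(\tau::\varphi_1)$, contradicting (G2). ∎

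### 3.3 Properties of ADCL

In a given derivation, we call a state *closed* if Backtrack or Prove is applied to it. The following lemma is the core of the paper.

**Lemma 8 (Exhaustion).** *In a derivation $\Phi\leadsto^*\mathsf{sat}$, for every reachable configuration $t$ there is a closed state whose trace $\tau$ satisfies $\top\to_\tau t$.*

*Proof.* Take $t$ as the target. The last state is closed, and it is greedy because its trace is empty. Let $s=(\Pi,\tau,\vec B)$ be the *first* state that is closed and greedy. Then $d(\tau)\le d([\,])<\infty$. We claim that $d(\tau)=0$.

Otherwise, some $\varphi$ is greedy after $\tau$ by Lemma 7(a). As $s$ is closed, $\varphi$ is not active. As $\mathsf{cond}(\tau::\varphi)$ is satisfiable, $\varphi$ is therefore blocked, say by $\pi$. By (G3), $\varphi$ and $\pi$ have the same relation, so $\pi$ is greedy after $\tau$, too.

By Lemma 7(b), the first alternative of Lemma 5 is impossible. So Covered or Backtrack was applied to an earlier state $s'=(\Pi',\tau::\pi,\vec B')$. This state is greedy, since its clauses lie in $\mathsf{sip}(\Pi')$, and passing from $\Pi$ to $\Pi'\subseteq\Pi$ only weakens (G2) and (G3). By Lemma 7(c), the rule was not Covered. Thus $s'$ is closed and greedy, contradicting the choice of $s$. ∎

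**Theorem 9 (Soundness).** *If $\Phi\leadsto^*\mathsf{sat}$, then $\Phi$ is satisfiable. If $\Phi\leadsto^*\mathsf{unsat}$, then $\Phi$ is unsatisfiable.*

*Proof.* We use Lemma 2(c). The trace of a closed state is never a refutation. So if $\Phi\leadsto^*\mathsf{sat}$, then $\bot$ is not reachable by Lemma 8.

Learned clauses arise by composition and transitive closure. By induction, ${\to_\tau}\subseteq{\to_\Phi^*}$ holds for every trace $\tau$. So if Refute applies, then $\bot$ is reachable. ∎

The argument also produces a model.

**Corollary 10 (Models).** *Let $\Phi\leadsto^*\mathsf{sat}$. In the least model of $\Phi$, we have*

$$\mathsf F(\vec Y)\iff\bigvee\nolimits_\tau\ \exists\vec Z.\ \mathsf{cond}(\tau).$$

*Here $\tau$ ranges over those traces of closed states whose resolvent is a fact with head $\mathsf F(\vec Y)$, after renaming, and $\vec Z$ lists the other variables of $\mathsf{cond}(\tau)$.*

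*Proof.* Every atom described by the right-hand side is reachable, as ${\to_\tau}\subseteq{\to_\Phi^*}$. The converse is Lemma 8. ∎

Next, derivations do not get stuck.

**Theorem 11 (Normal Forms).** *If $\Phi\leadsto^+s$ and no rule applies to $s$, then $s\in\{\mathsf{sat},\mathsf{unsat}\}$.*

*Proof.* Consider any state. If its trace is empty, then Prove applies, or Step applies with a fact or a conditional empty clause. If its trace is a refutation, then Refute applies. Otherwise, Step or Backtrack applies. ∎

Refutational completeness is stated for derivations that make proper use of acceleration.

**Definition 12 (Reasonable Strategy [4, Def. 14]).** We write $\leadsto_{rs}$ for derivations that obey the following restrictions.

1. If the derivation passes from $(\Pi,\tau,\vec B)$ to $(\Pi,\tau::\beta,\vec B')$, with the same $\Pi$ and a covered $\beta$, then Covered is applied.
2. Accelerate takes precedence over Step.
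3. Accelerate is applied only to the shortest recursive suffix $\lambda$ with $\mathsf{accel}(\lambda)\not\sqsubseteq\mathsf{sip}(\Pi)$.
4. On the empty trace, Step is applied only with a fact or a conditional empty clause.

Thm. 11 also holds for $\leadsto_{rs}$. Its proof respects (3) and (4), and (1) and (2) merely give precedence to another applicable rule.

**Theorem 13 (Refutational Completeness).** *If $\Phi$ is unsatisfiable, then $\Phi\leadsto_{rs}^*\mathsf{unsat}$.*

*Proof.* Take $\bot$ as the target. After Init, proceed as follows. If the trace has distance $0$, apply Refute. Otherwise, apply Accelerate if (3) permits it, and else apply Step with a clause that is greedy after the trace. Step decreases the distance. Accelerate does not increase it by (D1), so it stays finite.

*Each Step is possible.* A greedy clause exists by Lemma 7(a). The last set of blocking clauses is empty or consists of the transitive last clause of the trace. So the greedy clause is active by Lemma 7(b).

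*The derivation is reasonable.* Restrictions (2)–(4) hold by construction. Every Accelerate enlarges $\Pi$, so only Step occurs between two states with the same $\Pi$. The sequence appended in between is thus greedy, and (1) never applies by Lemma 7(c).

*The derivation is finite.* Step occurs at most $d([\,])$ times. Directly after Accelerate, the last clause $\pi\in\mathsf{sip}(\Pi)$ is transitive, so $\mathsf{accel}(\pi)\sqsubseteq\pi$. By (3), each further Accelerate before the next Step therefore shortens the trace. Hence the derivation ends with Refute. ∎

Finally, we turn to non-termination. By Lemma 8, it suffices to find a satisfiable problem whose reachable configurations cannot be visited by finitely many traces. Like [4], we use *square-free* words, which have no non-empty infix of the form $u::u$.

**Lemma 14 (Square-Free Words).** *There are infinitely many square-free words over four letters.*

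**Theorem 15 (Non-Termination).** *Let $\Phi$ consist of the clauses*

$$\varphi_{\mathsf f}:\ Y=1\Rightarrow\mathsf F(Y),\qquad\qquad \varphi_i:\ \mathsf F(X)\land Y=4X+i\Rightarrow\mathsf F(Y)\quad(0\le i\le3)$$

*over the integers. Then $\Phi$ is satisfiable, but $\Phi\not\leadsto^*\mathsf{sat}$. Hence neither $\leadsto$ nor $\leadsto_{rs}$ terminates.*

*Proof.* No clause has the head $\bot$, so $\Phi$ is satisfiable. Also, $\mathsf{sip}(\Phi)=\Phi$.

Call a relation *thin* if it equals $\bigcup_{w\in L}\to_w$ for a language $L\subseteq\Phi^*$ with at most one square-free word. The identity and the relations of the five clauses are thin. Infixes of square-free words are square-free. So if $L$ and $L'$ each have at most one square-free word, then so does $L::L'$. Likewise, a square-free word in $L^+$ is a power of the square-free word of $L$, and hence equals it. Thus composition and transitive closure preserve thinness. By induction, every learned clause and every trace has a thin relation.

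For $u=[\varphi_{i_1},\dots,\varphi_{i_m}]$, let $c_u=\mathsf F(n)$, where $n$ has the digits $1\,i_1\cdots i_m$ in base $4$. Then $\varphi_{\mathsf f}::u$ is the only word that leads from $\top$ to $c_u$, and it is square-free whenever $u$ is. So each trace leads from $\top$ to at most one atom $c_u$ with square-free $u$. By Lemma 14, there are infinitely many such atoms, and all are reachable. As a derivation of $\mathsf{sat}$ has only finitely many traces, Lemma 8 shows that none exists.

By Thm. 9, $\mathsf{unsat}$ is not derivable either. So by Thm. 11, every derivation from $\Phi$ can be continued forever, and a reasonable one can be continued reasonably. ∎

## 4 Related Work

The calculus and the four theorems are due to Frohn and Giesl [4], except that their non-termination theorem is stated only for reasonable strategies. We know of no other proofs for ADCL. The version for transition systems [5] uses the relational notation adopted here and refers to [4] for these properties.

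For soundness, [4] defines a well-founded order on refutations and fixes a refutation that is minimal w.r.t. the *final* set of clauses. It then considers the last moment at which this refutation is not blocked and distinguishes four rules. In the case of Backtrack, the next clause of the refutation is taken to be inactive. However, that clause may not have been learned yet, as in Example 1. Our proof does not meet this difficulty, since it chooses a greedy clause among those available in the state at hand, and greediness persists when going back in time. The local arguments in Lemma 7(b) and (c) have counterparts in the case analysis of [4].

For refutational completeness, [4] follows a fixed refutation and picks a maximally general clause that subsumes as many of its next steps as possible. Greedy clauses are a variant of this choice. Our contribution is to express it through a distance to an arbitrary target, and to show that it also governs every derivation of $\mathsf{sat}$ (Lemma 8). Induction on the distance to an error is, of course, a familiar way to justify pruning. Our proofs of Thm. 11 and of the second half of Thm. 9 are essentially those of [4].

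For non-termination, the use of square-free words and their behavior under concatenation and Kleene plus is taken from [4]. That proof extends the calculus by regular languages and invokes Turing completeness of CHCs to encode the differences of the Thue–Morse sequence. It then adds a query and replays the derivation on the modified problem. With Lemma 8, none of this is needed. Lemma 14 goes back to Thue [9], and the word in our proof is a recoding of the paperfolding word studied in [2, 8].

Blocking clauses also occur in accelerated bounded model checking [6] and in transitive relation learning [7]. Constrained resolution with subsumption is analyzed in [10]. The correctness proofs in these papers concern different algorithms.

Models for saturated sets of CHCs are constructed in [1]. For ADCL, model construction is listed as future work in [4]. Cor. 10 provides it for the calculus with exact oracles, but it does not extend to implementations that approximate them.

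## A Auxiliary Lemmas

*Proof of Lemma 2.* (a) By induction, it suffices to treat two clauses. Suppose that the head of the first and the body atom of the second have the same predicate. In the resolvent, the two conditions share only the arguments of this atom. So a model of their conjunction amounts to two models that agree on this atom, which is relational composition. If the clauses do not match, then both relations are empty.

(b) Every model of a condition satisfies the syntactic implicant that it induces. Conversely, each syntactic implicant entails the condition, because a formula in negation normal form is monotonic in its literals.

(c) This is the usual least model argument [3]. The true configurations of an interpretation include $\top$ and exclude $\bot$. The interpretation satisfies $\Phi$ iff they are closed under $\to_\Phi$. The reachable configurations form the least closed set that contains $\top$. ∎

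*Proof of Lemma 14.* For $n\ge1$, let $o(n)$ be the largest odd divisor of $n$, and put

$$a_n:=(n\bmod2,\ o(n)\bmod4)\in\{0,1\}\times\{1,3\}.$$

Suppose that $a_1a_2\cdots$ contains a square of length $2p$. Then $a_n=a_{n+p}$ for $p$ consecutive values of $n$. The first components show that $p$ is even, say $p=2^{k+1}m$ with $m$ odd. One of these $p$ values has the form $n=2^kq$ with $q$ odd. But then $o(n+p)=q+2m\not\equiv q=o(n)\pmod 4$, a contradiction. So all prefixes of $a_1a_2\cdots$ are square-free. ∎
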